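\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[Genus one fibered knots in lens spaces]{A short proof of Baker's count of genus one fibered knots in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker counted the genus one fibered knots in every lens space, using the Birman--Menasco classification of closed $3$-braids and Murasugi's computation of braid indices. We give a short proof that uses neither. One lemma about a curve on a four-holed sphere, applied to each side of the genus two Heegaard splitting, shows that the monodromy is a product of at most three powers of Dehn twists. The knots in lens spaces of order $\alpha\ge1$ then correspond to the factorizations of $2\alpha+1$ and $2\alpha-1$ into two factors.
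\end{abstract}
\maketitle

\section{Introduction}

A \emph{genus one fibered knot}, or \emph{GOF-knot}, is the binding of an open book whose page is a torus with one boundary component. Pairs $(M,K)$ are counted up to homeomorphism, not necessarily preserving orientations. Lens spaces include $L(0,1)=S^1\times S^2$ and $L(1,1)=S^3$.

\begin{thm}[Baker \cite{Ba}]\label{main}
The number of GOF-knots in a lens space $M$ is
\begin{itemize}
\item three if $M\cong L(4,1)$;
\item two if $M\cong L(\alpha,1)$ with $\alpha\geq1$ and $\alpha\ne4$;
\item one if $M\cong L(0,1)$, or if $M\not\cong L(4,1)$ and, for some $p,q\ge1$,
\[M\cong L(2pq+p+q,\,2q+1)\quad\text{or}\quad M\cong L(2pq+p+q+1,\,2q+1);\]
\item zero otherwise.
\end{itemize}
\end{thm}

The 2005 preprint \cite{Ba} prints $p,q>1$ for the first family. That range omits, for example, $L(19,3)$, which contains a GOF-knot \cite{Mo}. The range above is the correct one, and agrees with \cite[Theorem 6]{Se}. Baker's equivalent count of the closed $3$-braid representatives of two-bridge links is Corollary~\ref{braids} below.

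\subsection*{Previous proofs}
Morimoto \cite{Mo} treated several individual lens spaces using monodromies and fundamental groups. Baker passes to two-bridge links by a theorem of Hodgson and Rubinstein \cite{HR}. He then uses Murasugi's list of the two-bridge links of braid index three \cite{Mu} and the Birman--Menasco classification of closed $3$-braids \cite{BM}, followed by an analysis of link orientations.

Sekino \cite{Se} gave a second proof, starting from the reducibility of the genus two Heegaard splitting. Using connectivity of the disk complex, he characterizes bindings as the curves that read commutators in both handlebodies. He then locates these curves by repeated disk surgery on standard diagrams, one class of manifolds at a time. He also treats connected sums, which we do not. These are the two proofs of Theorem~\ref{main} that I know of.

\subsection*{What is new}
The contribution of this paper is the proof. We start from reducibility, as Sekino does, but we never normalize the knot or the Heegaard diagram. We take an \emph{arbitrary} reducing curve and cut it into arcs along the knot. Each handlebody forces three consecutive arcs into a special position (Lemma~\ref{wave}). Comparing the two triples determines the form of the monodromy (Proposition~\ref{forms}). There is no induction, disk complex, braid foliation, link polynomial or computer calculation.

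Besides textbook facts about arcs and mapping classes \cite{FM}, the proof of Theorem~\ref{main} uses three classical results. None of them concerns fibered knots or braids.
\begin{enumerate}
\item[(H)] Every genus two Heegaard splitting of a lens space is stabilized (Waldhausen \cite{Wa} for $\alpha\le1$, Bonahon--Otal \cite{BO} otherwise). In particular, some essential separating curve on the splitting surface bounds a disk on each side.
\item[(L)] $L(\alpha,\beta)\cong L(\alpha,\beta')$ if and only if $\beta'\equiv\pm\beta^{\pm1}\pmod\alpha$ (Reidemeister, Brody \cite{Br}).
\item[(T)] The triangle group $\Delta(p,q,r)=\langle X,Y\mid X^p,Y^q,(XY)^r\rangle$ is not cyclic if none of $p,q,r$ is $\pm1$. (Zero is allowed, since replacing $0$ by $2$ gives a quotient.)
\end{enumerate}

Returning arcs, or \emph{waves}, go back to Whitehead \cite{Wh}. The endpoint count in Step~2 of Lemma~\ref{wave} is standard and also appears in \cite{Se}. Rogers \cite{Ro} used waves to study open books of $S^3$ with pair-of-pants pages. Recording arc systems in a fiber by their slopes is familiar from Floyd and Hatcher \cite{FH}.

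\section{Notation}

\subsection*{Rays}
Let $T$ be $\R^2/\Z^2$ with the origin replaced by its circle of directions, so that $\partial T=\R/2\pi\Z$. A \emph{ray} is a real number $x$ that is an argument of a primitive vector $\vec x\in\Z^2$. A \emph{slope} is a ray modulo $\pi$. Two slopes are \emph{adjacent} if their vectors have determinant $\pm1$. No four slopes are pairwise adjacent, as one sees modulo $2$. For rays, write
\[x\to y\quad\text{if}\quad x<y<x+\pi\ \text{ and }\ \det(\vec x,\vec y)=1 .\]
Then $x\to y$ if and only if $y\to x+\pi$. Also,
\begin{equation}\label{sum}
y\to x\to y'\ \text{ and }\ y\to y'\quad\text{imply}\quad \vec x=\vec y+\vec y\,'.
\end{equation}

Each slope gives a straight arc and a simple closed curve in $T$. Any system of disjoint essential arcs can be straightened, with endpoints sliding, to parallel copies of straight arcs of pairwise adjacent slopes. Lift an endpoint of an essential arc to $\R$. Straightening moves this lift to a ray, the \emph{direction} of the arc at the lifted endpoint. The direction is well defined, because an isotopy from an essential arc back to itself cannot wind an endpoint around $\partial T$.

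\subsection*{Mapping classes}
Let $\Gamma$ be the mapping class group of $T$ relative to $\partial T$. It is the extension of $SL_2(\Z)$ by the boundary twist. Concretely, an element $\phi\in\Gamma$ is a matrix $\phi_*\in SL_2(\Z)$ together with a lift $\phi\colon\R\to\R$ of its action on directions. To get the homeomorphism, apply the matrix, and then in a collar slide each boundary point from $\phi(\theta)$ back to $\theta$. So $\phi$ takes an arc with direction $x$ to an arc with direction $\phi x$ at the same lifted endpoint.

This action on rays preserves order, commutes with adding $\pi$, and is transitive on pairs $x\to y$. The Dehn twist $t_x$ about the curve of slope $x$ fixes the rays $x+k\pi$, and acts on vectors by $\vec y\mapsto\vec y+\det(\vec x,\vec y)\,\vec x$. Taking $\vec x=(1,0)$ shows the following.
\begin{enumerate}
\item[(D)] The stabilizer of the ray $x$ is $\langle t_x\rangle$. For $d=1$ and for $d=2$, it acts transitively on the rays $y\in(x,x+\pi)$ with $\det(\vec x,\vec y)=d$.
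\end{enumerate}

\subsection*{Open books}
Let $V$ be $T\times[0,1]$ with each interval over $\partial T$ collapsed to a point. It is a genus two handlebody. Its boundary $\Sigma=T_0\cup T_1$ is the double of $T$ along $K=\partial T$. Given $\phi\in\Gamma$, let $h\colon\Sigma\to\Sigma$ be the identity on $T_0$ and $\phi$ on $T_1$. Gluing $V$ to a second copy $W$ by $h$ gives the open book $M_\phi$, with binding $K$. A curve $\gamma\subset\Sigma$ bounds a disk in $W$ exactly when $h(\gamma)$ bounds one in $V$. With a base point on $K$,
\begin{equation}\label{pi}
\pi_1M_\phi=\pi_1T\big/\langle\!\langle g^{-1}\phi(g):g\in\pi_1T\rangle\!\rangle .
\end{equation}

Every GOF-knot is some $(M_\phi,K)$. This pair is unchanged by three \emph{moves} on $\phi$: conjugation in $\Gamma$, conjugation by a reflection of $T$, and inversion. The last corresponds to exchanging $T_0$ and $T_1$.

\section{The wave lemma}

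Let $\gamma\subset\Sigma$ be an essential separating curve that bounds a disk in $V$. Isotope it to be transverse to $K$, with no bigons. It meets $K$, because $T_0$ and $T_1$ are $\pi_1$-injective in $V$. So it consists of $n\ge1$ essential arcs in each $T_i$.

List the lifts to $\R$ of the points of $\gamma\cap K$ in increasing order. At the $i$th lift, let $a_i$ be the direction of the arc in $T_0$, and $b_i$ the direction of the arc in $T_1$. Put $\cS=\{(a_i,b_i):i\in\Z\}$. Isotopies of $\gamma$ that stay transverse to $K$ do not change $\cS$.

Straightening all the arcs on one side shows that the sequences $(a_i)$ and $(b_i)$ are nondecreasing. Both increase by $\pi$ when $i$ increases by $n$, since a straight arc has exactly one lifted endpoint in each half-open interval of length $\pi$. Hence:
\begin{enumerate}
\item[(S1)] $\cS$ is invariant under adding $\pm(\pi,\pi)$.
\item[(S2)] For $(a,b),(a',b')\in\cS$: if $a<a'$ then $b\le b'$, and if $b<b'$ then $a\le a'$.
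\item[(S3)] If $a<a'<a+\pi$ are both first coordinates of points of $\cS$, or both second coordinates, then $a\to a'$.
\end{enumerate}

\begin{lemma}\label{wave}
There are rays $y\to x\to y'$ such that $\cS$ contains both $(x,y)$ and $(x,y')$, or both $(y,x)$ and $(y',x)$.
\end{lemma}

\begin{proof}
\emph{Step 1: choose a square.}
For a slope $u$, let $C_u\subset\Sigma$ be the double of the straight arc of slope $u$. It bounds a vertical disk in $V$. Choose adjacent slopes $u,v$ that minimize the sum of geometric intersection numbers $i(\gamma,C_u)+i(\gamma,C_v)$.

Isotope $\gamma$ to remove its bigons with $C_u\cup C_v$. The curve $K$ forms no bigon with $\gamma$, $C_u$ or $C_v$, so it can only cross such a bigon from one side to the other. We can therefore keep $\gamma$ transverse to $K$, and $\cS$ is unchanged.

Cutting $T$ along the straight arcs $u,v$ gives a square with truncated corners. So cutting $\Sigma$ along $C_u\cup C_v$ gives a four-holed sphere $F$, made of two such squares glued along four arcs of $K$. Call these arcs the \emph{corners}. The holes are the doubled sides of the square, in cyclic order $u^+,v^+,u^-,v^-$.

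\smallskip
\emph{Step 2: $\gamma$ goes around a hole.}
We claim that, after renaming the holes, there are a component $\omega$ of $\gamma\cap F$ and an arc $\rho\subset F$ from $v^+$ to another hole $H$ such that either
\begin{enumerate}
\item[(a)] $H=u^+$, and $\omega$ is the frontier of a regular neighborhood of $v^+\cup\rho$; or
\item[(b)] $H=v^-$, and $\omega=\gamma$ is the frontier of a regular neighborhood of $v^+\cup\rho\cup v^-$.
\end{enumerate}

Suppose $\gamma$ misses $C_u\cup C_v$. Since it is essential and separates $\Sigma$, it separates $u^\pm$ from $v^\pm$ in $F$. This is (b).

Otherwise, the crossings of $\gamma$ with $C_u\cup C_v$ spell a nonempty word that is trivial in the free group $\pi_1V$. A cancelling pair of letters gives an arc $\omega$ of $\gamma\cap F$ with both ends on one hole, say $u^+$. There are no bigons, so $\omega$ cuts off an annulus around one other hole. That hole is not $u^-$: if it were, every arc of $\gamma\cap F$ leaving $u^-$ would end on $u^+$, and $u^+$ would carry more endpoints than $u^-$. So we may call it $v^+$. This is (a).

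\smallskip
\emph{Step 3: three consecutive arcs.}
Let $k,k'$ be the two corners of $v^+$. We claim that $\omega$ crosses corners $l,k,k',l'$ in succession, where $l$ and $l'$ are corners of $v^-$, possibly equal.

Record a path in $F$ by the sequence of corners that it crosses. Both halves of $F$ are disks, so a homotopy changes this sequence only by inserting or cancelling pairs of equal consecutive terms. The sequence of $\omega$ has no such pair, since $\gamma$ has no bigon with $K$. Isotope $\rho$, with its ends free to slide, to cross $K$ minimally. Let $k_1,\dots,k_j$ be its sequence, starting from $v^+$.

Suppose $j\ge1$. By minimality, consecutive terms differ, $k_1$ is not a corner of $v^+$, and $k_j$ is not a corner of $H$. Up to homotopy and reversal, the sequence of $\omega$ is
\[k_j,\dots,k_1,\;k,k',\;k_1,\dots,k_j,\]
with some corners of $H$ added at the ends. None of the displayed terms can cancel. So the claim holds with $l=l'=k_1$.

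Suppose $j=0$. In case (b), $\gamma$ crosses the four corners once each, in cyclic order, and the claim holds. In case (a), $\rho$ is parallel to the corner between $v^+$ and $u^+$. The frontier of a neighborhood of $v^+\cup\rho\cup u^+$ is then the double $C_w$ of a diagonal $w$ of the square. This curve is isotopic to the union of $\omega$ with a subarc of $u^+$, so $i(\gamma,C_w)\le i(\gamma,C_u)-2$. As $w$ is adjacent to $v$, this contradicts the choice of $u,v$. The claim is proved.

\smallskip
\emph{Step 4: read off the directions.}
Change coordinates by $SL_2(\Z)$ so that the square is $[0,1]^2$ and $v^+$ is its bottom side. We may take $k=(0,0)$ and $k'=(1,0)$. The arc $kk'$ lies in one $T_i$. The arcs $kl$ and $k'l'$ lie in the other, and end at top corners. Straighten all three within the square.

At $k$, the arc $kk'$ has direction $0$, and $kl$ has a direction $y'\in\{\pi/4,\pi/2\}$. At $k'$, the arc $kk'$ has direction $\pi$, and $k'l'$ has a direction $y+\pi\in\{\pi/2,3\pi/4\}$. Then $y\to0\to y'$, and (S1) gives the lemma with $x=0$.
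\end{proof}

\section{The monodromy}

Say that $\phi\in\Gamma$ is \emph{triangular} if it is conjugate to $t_a^pt_b^qt_c^r$, where $a,b,c$ are pairwise adjacent slopes and $p,q,r\in\Z$. Call two rays $a,b$ \emph{close} if $a=b$, $a\to b$ or $b\to a$.

\begin{lemma}\label{crit}
If $a\to\phi z$ and $b\to z$ for some ray $z$ and some close rays $a,b$, then $\phi$ is triangular.
\end{lemma}

\begin{proof}
There is a ray $c$ with $a\to c$ and $b\to c$: we may assume $a,b\in\{0,\pi/2\}$ and take $c=3\pi/4$. By (D), $\phi z=t_a^pc$ and $z=t_b^{-r}c$ for some $p,r$. So $t_a^{-p}\phi\,t_b^{-r}$ fixes $c$, and $\phi=t_a^pt_c^qt_b^r$ for some $q$. If $a\ne b$, the three slopes are pairwise adjacent. If $a=b$, then $\phi$ is conjugate to $t_a^{p+r}t_c^q$, which is triangular with one exponent zero.
\end{proof}

\begin{prop}\label{forms}
Suppose that an essential separating curve $\gamma\subset\Sigma$ bounds disks in both $V$ and $W$. Then $\phi$ is triangular, or $\phi=t_x^pt_z^q$ with $|\det(\vec x,\vec z)|=2$.
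\end{prop}

\begin{proof}
The conclusion is invariant under inverting $\phi$, so we may exchange $T_0$ and $T_1$. By Lemma~\ref{wave} we may then assume
\[y\to x\to y',\qquad (x,y),\,(x,y')\in\cS .\]
Now apply Lemma~\ref{wave} to $h(\gamma)$, whose set of pairs is $\{(a,\phi b):(a,b)\in\cS\}$. Its two alternatives give the two cases below. In each, (S1) lets us assume $x\le\phi z<x+\pi$.

\smallskip
\emph{Case 1: $w\to z\to w'$ and $(\phi z,w),(\phi z,w')\in\cS$.}

Suppose $\phi z=x$. By (S1) and (S2), $y<y'\le w+\pi$ and $w<w'\le y+\pi$. So $y$ and $w$ are close by (S3), and Lemma~\ref{crit} applies with $(a,b)=(y,w)$.

Suppose $\phi z>x$. Then $x\to\phi z$ by (S3), while (S1) and (S2) give
\[y<y'\le w<w'\le y+\pi .\]
No four slopes are pairwise adjacent, so $w=y'$ or $w'=y+\pi$. Accordingly $y'\to z$ or $y\to z$, and Lemma~\ref{crit} applies with $(a,b)=(x,y')$ or $(x,y)$.

\smallskip
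\emph{Case 2: $w\to\phi z\to w'$ and $(w,z),(w',z)\in\cS$.}

Since $x<w'$ and $w<x+\pi$, properties (S1) and (S2) give the first chain below. In particular $y<z<y'+\pi$, so they also give the second:
\[y<y'\le z\le y+\pi,\qquad x\le w<w'\le x+\pi .\]

If $z=y'$ or $z=y+\pi$, then $x\to z$, and Lemma~\ref{crit} applies with $(a,b)=(w,x)$. Assume this is not so. Then $y\to z$ by (S3). If $w=x$ or $w'=x+\pi$, then $x\to\phi z$, and Lemma~\ref{crit} applies with $(a,b)=(x,y)$.

In the remaining case all the inequalities are strict. By (S3) and \eqref{sum}, $\vec x=\vec y+\vec y\,'$ and $\phi_*\vec z=\vec w+\vec w\,'$. Using (S3) again,
\[\det(\vec x,\vec z)=2=\det(\vec x,\phi_*\vec z).\]
Both $z$ and $\phi z$ lie in $(x,x+\pi)$. By (D), $\phi z=t_x^pz$ for some $p$, and hence $\phi=t_x^pt_z^q$.
\end{proof}

For odd integers $P$ and $Q$, let $\phi_{P,Q}\in\Gamma$ be the unique element with
\[(\phi_{P,Q})_*=\begin{pmatrix}\frac{1-PQ}2&P\\[2pt]-Q&2\end{pmatrix},\qquad 0<\phi_{P,Q}(\pi/2)<\pi .\]
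Every matrix in $SL_2(\Z)$ with lower right entry $2$ has this form.

\begin{prop}\label{list}
If $M_\phi$ is a lens space, then $\phi$ is conjugate to some $\phi_{P,Q}$.
\end{prop}

\begin{proof}
By (H), Proposition~\ref{forms} applies. The map $t_a^p$ changes a loop only by inserting conjugates of the $(\pm p)$th power of the curve $a$. So by \eqref{pi}, if $\phi$ is a product of powers of twists, then $\pi_1M_\phi$ maps onto the quotient of $\pi_1T$ by the corresponding powers of the curves. This quotient must be cyclic.

First suppose $\phi=t_x^pt_z^q$ with $|\det(\vec x,\vec z)|=2$. Choose coordinates in which these slopes are $(1,0)$ and $(1,2)$. The two curves represent $X$ and $XY^2$ in $\pi_1T=\langle X,Y\rangle$. Adding the relation $Y^3=1$ to the quotient gives $\Delta(p,3,q)$. By (T), $p$ or $q$ is $\pm1$. Conjugation exchanges the two factors, so we may assume $q=\pm1$. Let $b$ be the slope $(0,1)$, and put $d=t_x^qb$. Then $x,b,d$ are pairwise adjacent, and
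\[\phi=t_x^p\,t_b^{-2}t_x^q\,t_b^{2}=t_x^p\,t_b^{-2}t_d^{2}\,t_x^q .\]
This is conjugate to $t_x^{p+q}t_b^{-2}t_d^2$.

So in every case $\phi$ is triangular, and we may take $\phi=t_a^pt_b^qt_c^r$. The three curves represent $X$, $Y$ and $XY$ in a suitable basis, so the quotient is $\Delta(p,q,r)$. By (T), some exponent is $\pm1$. After a cyclic permutation and a further conjugation, we may assume
\[q=\pm1,\qquad a=0,\qquad c=\pi/2,\qquad \vec b=(\pm1,1).\]

The ray $t_b^qc$ is less than $\pi$ away from $c$, and its vector is $\vec c+\vec b$ or $\vec c-\vec b$. In the first case, $\phi c=t_a^pt_b^qc$ lies in $(0,\pi)$ and its vector has second coordinate $2$. So $\phi$ is some $\phi_{P,Q}$. In the second case, $\phi c$ is $0$ or $\pi$. Conjugating $\phi$ by $t_c^{\pm2}$ replaces $\phi c$ by $t_c^{\pm2}\phi c$. For one choice of sign, this is a ray in $(0,\pi)$ with vector $(\pm1,2)$, and we conclude as before.
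\end{proof}

\section{The count}\label{count}

\begin{lemma}\label{realize}
$M_{\phi_{P,Q}}\cong L(\alpha,P)$, where $\alpha=|PQ-1|/2$. Moreover, $\phi_{P,Q}$ is related by moves to $\phi_{-P,-Q}$ and to $\phi_{Q,P}$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_{P,Q}$. Let $A$ and $B$ be the straight arcs with vectors $e_1=(1,0)$ and $e_2=(0,1)$. The double of $A$ bounds a disk $D\subset V$. The union of $\phi(B)\subset T_0$ and $B\subset T_1$ bounds a disk $E\subset W$. The arc $\phi(B)$ is the straight arc with vector $(P,2)$, with its ends slid within $(0,\pi)$ and $(\pi,2\pi)$. It crosses $A$ once, while $B$ misses $A$. So $D$ and $E$ meet in one point.

Cancelling $D$ and $E$ gives a genus one splitting. Its cores are those of $V$ cut along $D$ and of $W$ cut along $E$. They represent $e_1$ and $e_2$ in
\[H_1(M_\phi)=\Z^2/(\phi_*-I)\Z^2 .\]
We have $|\det(\phi_*-I)|=\alpha$, and the second column of $\phi_*-I$ gives $e_2=-Pe_1$. The two cores of $L(\alpha,\beta)$ differ in homology by the factor $\pm\beta^{\pm1}$. Hence $M_\phi\cong L(\alpha,P)$.

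Conjugation by the reflection $\theta\mapsto\pi-\theta$ takes $\phi$ to $\phi_{-P,-Q}$. Conjugation by the reflection $\theta\mapsto\pi/2-\theta$ takes $\phi^{-1}$ to $\phi_{Q,P}$. Here the matrices agree by inspection, and the lifts agree because $\phi(-\pi/2)<0<\phi(\pi/2)$ gives $|\phi^{-1}(0)|<\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use Proposition~\ref{list} and Lemma~\ref{realize}. If $\alpha=0$, then $P=Q=\pm1$, and there is exactly one knot.

Let $\alpha\ge1$, so that $PQ=1\pm2\alpha$. Up to order and common sign, the pairs $(P,Q)$ correspond to the factorizations
\[mn=2\alpha\pm1,\qquad 1\le m\le n,\]
by $\{m,n\}=\{|P|,|Q|\}$. Each factorization gives one GOF-knot in $L(\alpha,m)\cong L(\alpha,n)$, and there are no other GOF-knots in lens spaces of order $\alpha$. Exactly two factorizations have $m=1$. The others have the form $(2p+1)(2q+1)$ with $p,q\ge1$, and they give the two families in the theorem.

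Suppose that distinct factorizations $(m,n)$ and $(m',n')$, with $m\le m'$, give the same lens space. If $m=m'$, then $m$ divides both $2\alpha+1$ and $2\alpha-1$, so $m=m'=1$.

If $m<m'$, then $m'\ge m+2\ge3$, and so
\[0<m<m'\le n'\le(2\alpha+1)/3<\alpha .\]
By (L), $m\equiv\pm m'$ or $\pm n'\pmod\alpha$. Hence $\alpha$ equals $m+m'$ or $m+n'$, and in particular $\alpha\le m'+n'-2$. Therefore
\[m'n'\le2\alpha+1\le2m'+2n'-3,\qquad\text{that is,}\qquad(m'-2)(n'-2)\le1 .\]
This forces $m'=n'=3$, $m=1$ and $\alpha=4$. Thus $L(4,1)$ arises from three factorizations, every other $L(\alpha,1)$ from two, and every remaining lens space from at most one.

It remains to distinguish the knots in $L(\alpha,1)$. Since $\alpha\ge1$, the knot exterior has first Betti number one, so it has a unique infinite cyclic cover. A generating deck transformation acts on the first homology $\Z^2$ of that cover by $\phi_*^{\pm1}$. So the knot determines $\phi_*$ up to inversion and conjugacy in $GL_2(\Z)$. The two knots with $m=1$ have traces $2-\alpha$ and $2+\alpha$, so they differ. The matrix of $\phi_{3,3}$ is $-I$ modulo $3$, which is false whenever $P=\pm1$. So the third knot in $L(4,1)$ differs from the other two.
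\end{proof}

\section{The statement for two-bridge links}

Baker also states his theorem in terms of braids. The translation is his, and we include it for completeness.

\begin{cor}\label{braids}
Consider pairs consisting of the unoriented two-bridge link $\mathfrak b(\alpha,\beta)$ and an axis presenting it as a closed $3$-braid. Up to homeomorphism of $S^3$, the number of such pairs is the number given in Theorem~\ref{main} for $L(\alpha,\beta)$.
\end{cor}

\begin{proof}
Identify the braid group $B_3$ with $\Gamma$ by $\sigma_1=t_0$ and $\sigma_2=t_{\pi/2}$. The double cover of $S^3$ branched over the closure of $\phi$ is $M_\phi$, and the axis lifts to $K$ \cite{BH}. Homeomorphic pairs therefore lift to homeomorphic GOF-knots.

Conversely, Section~\ref{count} shows that monodromies of homeomorphic GOF-knots in a lens space are related by moves. On braids, the moves are generated by conjugation, the substitution $\sigma_i\mapsto\sigma_i^{-1}$, and inversion. Each preserves the closed braid together with its axis, up to homeomorphism.

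So Theorem~\ref{main} counts the closed $3$-braids, with axes, whose double branched cover is $L(\alpha,\beta)$. The link $\mathfrak b(\alpha,\beta)$ has this double branched cover, and for $\alpha\ge2$ it is the only link that does \cite[Corollary 4.12]{HR}. For $\alpha\le1$, the braids $\sigma_1^\alpha\sigma_2^{\pm1}$ close to $\mathfrak b(\alpha,1)$ and have traces $2\mp\alpha$, so they represent all the classes counted.
\end{proof}

\end{document}
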